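\documentclass{article}
\usepackage{latexsym,amsmath,amssymb}
\title{Classification of the Poisson brackets compatible with the periodic Volterra hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
All meromorphic Poisson brackets for which the flows of the periodic Volterra hierarchy are hamiltonian are found. The period $T\ge3$ is arbitrary, and the bracket is not assumed to be algebro-geometric. Every such bracket becomes algebro-geometric after a shift along the flows. For $T=7$ and $T\ge9$ it is then given by the logarithm of the Floquet multiplier divided by a polynomial of degree at most one ($T$ odd) or two ($T$ even). It is enough to test two flows for odd $T$ and three for even $T$. These numbers and the list of exceptional periods are sharp. This strengthens a theorem of A.~P.~Veselov and A.~V.~Pensko\"\i.
\end{abstract}

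\smallskip

\noindent\textbf{AMS MSC 37J35, 14H70, 53D17}

\bigskip

An integrable system usually has several hamiltonian structures, and the known ones tend to take a separated form in the same spectral variables. Following the work of H.~Flaschka and D.~McLaughlin~\cite{FM}, A.~P.~Veselov and S.~P.~Novikov~\cite{VN} made this form the definition of an algebro-geometric Poisson bracket. Veselov and Pensko\"\i~\cite{VP} carried the notion over to the Volterra lattice
\begin{equation}
\dot c_i=c_i(c_{i+1}-c_{i-1}),\qquad c_{i+T}=c_i,
\label{volterra}
\end{equation}
with odd period $T$. They proved that an algebro-geometric bracket makes all higher Volterra flows hamiltonian exactly when the derivatives of its defining 1-form give a basis of the holomorphic differentials invariant under the symmetry of the spectral curve. This criterion does not say which brackets satisfy it, and it does not apply to brackets that are not algebro-geometric.

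In this paper we determine all compatible meromorphic brackets, for every period, with no assumption on their form.

Let us mention the closest earlier results. R.~L.~Fernandes and P.~Vanhaecke~\cite{FV} proved the algebraic integrability of~(\ref{volterra}) for every $T$. G.~Falqui and M.~Pedroni~\cite{FP} obtained the algebro-geometric form of the two classical brackets, found in~\cite{P}, by a bi-hamiltonian method which works for both parities. General constructions of brackets of this kind are due to I.~M.~Krichever and D.~H.~Phong~\cite{KP} and to Vanhaecke~\cite{V}. Our concern is the opposite problem, to show that there are no further brackets. For particular systems with few degrees of freedom A.~V.~Tsiganov has searched for invariant tensors by computer~\cite{Ts}.

We borrow two ideas. The first is that, when trajectories are dense in the tori, invariant tensors depend on the angles in a very simple way. It underlies O.~I.~Bogoyavlenskij's classification of invariant Poisson structures near real Liouville tori~\cite{B}. The second is that a family of complex tori imposes a further restriction on a bracket, the cubic condition of R.~Donagi and E.~Markman~\cite{DM}. For the Volterra lattice the two restrictions turn out to combine into one divisibility condition on polynomials, which can be solved completely.

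We begin with the spectral data, in a form that does not depend on the parity of $T\ge3$. Put
$$
n=\lfloor T/2\rfloor,\qquad g=T-1-n,\qquad d=n-g+1,
$$
so that $d=1$ for odd $T$ and $d=2$ for even $T$. Let $V_m$ be the space of polynomials in $z$ of degree at most $m$. The substitution $c_i=a_i^2$, $z=\lambda^{-2}$, $\varphi_i=\lambda^{-i}a_1\cdots a_i\psi_i$ turns the problem $a_{i+1}\psi_{i+1}+a_i\psi_{i-1}=\lambda\psi_i$ into $\varphi_{i+1}=\varphi_i-zc_i\varphi_{i-1}$. The monodromy matrices
$$
M_i=\ell_{i+T-1}\cdots\ell_i,\qquad
\ell_i=\begin{pmatrix}1&-zc_i\\1&0\end{pmatrix},
$$
have a common trace $\tau\in V_n$, $\tau(0)=1$, and determinant $Cz^T$, where $C=c_1\cdots c_T$. The integrals of~\cite{VP} are the coefficients of
$$
I(z)=C^{-1/2}\tau(z)=\sum_{i=0}^n(-1)^iI_iz^i .
$$
The spectral curve $\Gamma$ and the Floquet multiplier are
$$
y^2=F(z)=I(z)^2-4z^T,\qquad \rho=\frac{I+y}{2z^{T/2}} .
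$$
In general position $\Gamma$ has genus $g$, and its holomorphic differentials are $\omega_p=p\,dz/y$, $p\in V_{g-1}$. For odd $T$ it is the quotient of the curve of~\cite{VP} by its symmetry. Let $P_-$ be the point $z=0$, $y=-I_0$. For a differential $\eta$ let $\langle\eta\rangle_k$ be the coefficient of $z^{k-1}dz$ in its expansion at $P_-$.

Write $M_1=(m_{ij})$. The polynomial $b=m_{21}$ has degree $g$, and $b(0)=1$. Its roots $z_j$ give the Dirichlet divisor
$$
\gamma_j=(z_j,y_j),\qquad y_j=C^{-1/2}(m_{11}-m_{22})(z_j),\qquad j=1,\dots,g.
$$
For odd $T$ let ${\cal B}={\mathbb C}^{n+1}$ be the space of the pairs $(\tau,C)$. For even $T$ we replace $C$ and the leading coefficient of $\tau$ by the products $c_1c_3\cdots c_{T-1}$ and $c_2c_4\cdots c_T$, which determine them. A generic point $c$ can be recovered from its image in $\cal B$ and its divisor. Indeed, these data give $b$. They also give $m_{11}\in V_n$, through its values at $0,z_1,\dots,z_g$ and, for even $T$, its leading coefficient $(-1)^nc_2c_4\cdots c_T$. The continued fraction $m_{11}/b=1-zc_T/(1-zc_{T-1}/\cdots)$ gives $c_T,\dots,c_2$, and $C$ gives $c_1$. Since $n+1+g=T$, the phase space is birational to the family of the symmetric powers $S^g\Gamma$ over $\cal B$, hence to the family of the Jacobians (a much finer description is in~\cite{FV}). Thus a dense Zariski open part of ${\mathbb C}^T$ is the complement of an algebraic subset $Z$ in the family of the Jacobians.

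Fix a small ball $U\subset\cal B$ in general position, with a branch of $C^{1/2}$. Precisely, we require that $I\in V_n$ is a coordinate on $U$, that $F$ has $T$ simple roots, that $I_g\ne0$, and that $Z$ contains no whole Jacobian over $U$. Let $\cal J$ be the family of the Jacobians over $U$, and $K$ the field of meromorphic functions on $U$. \emph{All brackets below are meromorphic on the preimage of $U$ in ${\mathbb C}^T$.} No growth condition is imposed; in particular, all rational brackets are admitted.

For $v\in V_n$ let $\partial_v$ be the derivative with respect to $I$ in the direction $v$, at fixed $z$. Then
\begin{equation}
\partial_v\ln\rho=\frac vy,\qquad \partial_v\omega_p=-\eta_{vp},\qquad
\mbox{where}\quad\eta_u=\frac{uI\,dz}{y^3},\quad u\in V_{T-2}.
\label{der}
\end{equation}
The $\eta_u$ are differentials of the second kind, with at most double poles at the zeros of $y$ and no other poles. As coordinates on the universal covering of $\cal J$ we take $I$ and the angles
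$$
\theta_p=\sum_{j=1}^g\int_{\gamma_j}^{P_-}\omega_p,\qquad p\in V_{g-1}.
$$
A cycle $\delta\in H_1(\Gamma,{\mathbb Z})$ acts by $\theta_p\mapsto\theta_p+\oint_\delta\omega_p$. We write this as $\theta\mapsto\theta+\delta$.

Consider a bivector on the covering for which
\begin{equation}
\{I_i,I_j\}=0,\qquad \{\theta_p,I\}=\Psi(p)\in V_n\otimes K.
\label{psi}
\end{equation}
Then $\{\theta_p,h\}=\partial_{\Psi(p)}h$ for $h\in K$. By~(\ref{der}), its invariance under $\delta$ means that
\begin{equation}
G(\theta+\delta)=G(\theta)+\oint_\delta\eta_u
\label{per}
\end{equation}
for $G=\{\theta_p,\theta_q\}$, $u=p\Psi(q)-q\Psi(p)$ and all $p,q$. If $\Psi$ is the multiplication by a polynomial, then $u=0$. So every $r\in V_d\otimes K$ defines a bivector $\Pi_r$ on $\cal J$, and hence on the phase space, by
$$
\{I_i,I_j\}=0,\qquad\{\theta_p,I\}=rp,\qquad\{\theta_p,\theta_q\}=0.
$$
Note also that~(\ref{psi}) with $\Psi(p)=rp$ implies
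\begin{equation}
\{\theta_p,\theta_q\}=\sum_{i,j}\frac{p(z_i)q(z_j)}{y_iy_j}\{z_i,z_j\}.
\label{zz}
\end{equation}
Indeed, in the coordinates $(I,z_1,\dots,z_g)$ the remaining terms are $\partial_{rp}\theta_q-\partial_{rq}\theta_p$, and they cancel by~(\ref{der}).

The classical quadratic and cubic brackets~\cite{FT} are
\begin{align*}
\{c_i,c_j\}_1&=c_ic_j(\delta_{i+1,j}-\delta_{j+1,i}),\\
\{c_i,c_j\}_2&=(c_i+c_j)\{c_i,c_j\}_1+c_ic_{i+1}c_{i+2}\delta_{i+2,j}-c_ic_{i-1}c_{i-2}\delta_{i-2,j}.
\end{align*}
The Volterra flows are the vector fields $X_k=\{\cdot\,,J_k\}_1$, $k\ge1$, where
$$
\ln\rho=\frac T2\ln z+J(z),\qquad J(z)=\sum_{k\ge0}J_kz^k\quad\mbox{at }P_-.
$$
Here $J_0=\frac12\ln C$ and $J_1=\sum c_i$, so $X_1$ is~(\ref{volterra}). For odd $T$ the fields $X_1,\dots,X_g$ are the flows considered in~\cite{VP}. The next statement is essentially known \cite{P,FP}. We prove it to fix the normalizations.

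\medskip
\noindent{\sc Claim.} The quadratic bracket is $\Pi_z$, the cubic bracket is $\Pi_1$, and
\begin{equation}
X_kI=0,\qquad X_k\theta_p=\langle\omega_p\rangle_k .
\label{flows}
\end{equation}

\noindent{\sc Proof.} Let $(b_i,f_i)$ be the second row of $M_i$. Only the second column of $M_i$ depends on $c_i$, and it is proportional to $c_i$, so $c_i\,\partial\tau/\partial c_i=f_i$. From $M_{i+1}\ell_i=\ell_iM_i$ we get
$$
f_i+f_{i+1}=\tau-b_{i+1},\qquad f_{i+1}-f_i=z(c_ib_i-c_{i+1}b_{i+2}).
$$
In the next two displays $\tau,b_i,f_i$ are evaluated at a second parameter $w$. The relations just obtained give
$$
\{c_i,I(w)\}_1=C^{-1/2}c_i(f_{i+1}-f_{i-1})=w\{c_i,I(w)\}_2
$$
and $\{\ell_i(z),\tau(w)\}_1=W_{i+1}\ell_i(z)-\ell_i(z)W_i$, where
$$
W_i=\frac w{w-z}\begin{pmatrix}\tau-f_i&-zc_ib_{i+1}\\ b_i&f_i\end{pmatrix}
+\begin{pmatrix}f_i&0\\0&f_{i-1}\end{pmatrix}.
$$
Hence $\{M_1(z),\tau(w)\}_1=[W_1,M_1(z)]$. Since $\{\cdot\,,C\}_1=0$, the trace of this identity shows that the $I_i$ commute in both brackets. Its $(2,1)$ entry at $z=z_j$ gives
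$$
\{z_j,I(w)\}_1=-w\,y_jL_j(w),\qquad L_j(w)=\frac{b(w)}{(w-z_j)b'(z_j)} .
$$
By Lagrange interpolation $\{\theta_p,I\}_1=zp$, and therefore $\{\theta_p,I\}_2=p$. Now~(\ref{der}) gives $\{\theta_p,J(z)\}_1=zp/y$, which is~(\ref{flows}).

Finally, $b$ is the value of $\tau$ at $c_1=c_T=0$. In both structures the brackets of $c_2,\dots,c_{T-1}$ do not involve $c_1,c_T$, and all other brackets vanish at $c_1=c_T=0$. So $\{\tau(z),\tau(w)\}=0$ implies $\{b(z),b(w)\}=0$. Then $\{\theta_p,\theta_q\}=0$ by~(\ref{zz}). $\Box$
\medskip

By~(\ref{flows}) the $X_k$ commute, and $X_1,\dots,X_g$ form a basis of the constant vector fields on each Jacobian. By~(\ref{der}) and~(\ref{flows}), a bivector satisfying~(\ref{psi}) is preserved by $X_k$ if and only if
\begin{equation}
X_kG=\langle\eta_u\rangle_k
\label{inv}
\end{equation}
for the same $G$ and $u$ as in~(\ref{per}).

\medskip
\noindent{\sc Definition} (after~\cite{VN,VP}). A Poisson bracket is \emph{compatible} if all the $X_k$ are hamiltonian with respect to it. It is \emph{algebro-geometric} if it has $d$ independent annihilators (Casimir functions) $A=(A_1,\dots,A_d)$ depending only on $I$, and their level sets are symplectic with the canonical 1-form
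$$
-\sum_{j=1}^gQ(I,\gamma_j)\,dz_j ,
$$
where $Q$ is an analytic, possibly multivalued, function of $I$ and of a point of~$\Gamma$. In other words, $\{Q(\gamma_i),z_j\}=\delta_{ij}$ and $\{z_i,z_j\}=\{Q(\gamma_i),Q(\gamma_j)\}=0$.
\medskip

The hamiltonians, the functions $A$ and $Q$, and the shifts below are required to exist only over some smaller ball in $U$. A \emph{shift} is a map $(I,\theta)\mapsto(I,\theta-\chi(I))$, that is, a motion along $X_1,\dots,X_g$ for times depending on the integrals. It preserves every $X_k$.

We can now state our result.

\medskip
\noindent{\sc Theorem.} Let $T\ge3$.

\noindent a) A bivector is preserved by $X_1,\dots,X_{d+1}$ if and only if it has the form
\begin{equation}
\Pi=\Pi_r+\sum_{1\le k<l\le g}\beta_{kl}\,X_k\wedge X_l,\qquad r\in V_d\otimes K,\quad\beta_{kl}\in K.
\label{main}
\end{equation}
It is then preserved by all the $X_k$.

\noindent b) For the bivector~(\ref{main}) put $D_p=\partial_{rp}$ and $\beta(p,q)=\{\theta_p,\theta_q\}\in K$. The Jacobi identity holds if and only if for all $p,q,s\in V_{g-1}$
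\begin{gather}
D_pr=p\,D_1r,\label{jac1}\\
D_p\beta(q,s)+D_q\beta(s,p)+D_s\beta(p,q)=0.\label{jac2}
\end{gather}
For $T=7$ and $T\ge9$ condition~(\ref{jac1}) means that the coefficients of $r$ are annihilators.

\noindent c) A Poisson bracket is compatible if and only if $X_1,\dots,X_{d+1}$ are hamiltonian, and if and only if it has the form~(\ref{main}) with $r\ne0$. Such a bracket is algebro-geometric exactly when $\beta=0$, and a shift always takes it to the algebro-geometric bracket $\Pi_r$. If the coefficients of $r$ are annihilators, in particular if $T=7$ or $T\ge9$, then $\Pi_r$ is given by
$$
Q=\frac{\ln\rho}{r(z)},
$$
and the coefficient of $z^{k-1}$ in the Laurent series of $J(z)/r(z)$ is a hamiltonian of~$X_k$.

\noindent d) For an algebro-geometric bracket the following are equivalent:
\begin{itemize}
\item[(i)] it is preserved by the single flow~(\ref{volterra});
\item[(ii)] the map $v\mapsto\partial_vQ\,dz$ is an isomorphism of the tangent space to $A=\mathrm{const}$ onto the space of holomorphic differentials on $\Gamma$;
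\item[(iii)] it is compatible.
\end{itemize}
In this case $Q=\sum_{k\ge1}h_kz^{k-1}$ at $P_-$ up to a function of $A$ and $z$, where $h_k$ is a hamiltonian of $X_k$.

\medskip
\noindent{\sc Remark.} Since $-dz=2\lambda^{-3}d\lambda$, the function called $Q$ in~\cite{VP} is our $2\lambda^{-3}Q$. The theorem of~\cite{VP} is the equivalence of (ii) and (iii) for odd $T$, together with the first $g$ terms of the expansion. Part c) solves that criterion. For odd $T\ge7$ the only solutions are, in the notation of~\cite{VP} and up to a function of $A$ and $\lambda$,
$$
\frac{2\ln\rho}{r_0(A)\lambda^3+r_1(A)\lambda},
$$
and each level surface of $A$ is a piece of an affine hyperplane parallel to $(r_0+r_1z)V_{g-1}$.
\medskip

The proof rests on three lemmas about the polynomial
$$
e=zI'-\tfrac T2I,\qquad \deg e=g,\qquad e(0)\ne0 .
$$
It is the numerator of $d\ln\rho=e\,dz/(zy)$. Reduction modulo this numerator is familiar from the theory of the WDVV equations~\cite{MMM}.

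\medskip
\noindent{\sc Lemma 1.} If $u\in V_{T-2}$ and $\eta_u$ has the same periods as $\omega_q$, then $u=eR$ for a polynomial $R$, and $\eta_u=\omega_q-d(zR/y)$.

\noindent{\sc Proof.} We have $\eta_u-\omega_q=dh$, and $h$ can be taken odd under $y\mapsto-y$. It has at most simple poles at the zeros of $y$ and no other poles. So $h=S/y$ with $S\in V_n$, and
$$
uI-qF=S'F-\tfrac12SF'.
$$
Multiply by $z$ and use the identity $zF'=2Ie+TF$. We find that $F$ divides $I(zu+Se)$. But $I$ and $F$ are coprime, because $I(0)\ne0$, and $\deg(zu+Se)\le T-1$. Hence $zu=-Se$. As $e(0)\ne0$, we get $S=-zR$ and $u=eR$. $\Box$

\medskip
\noindent{\sc Lemma 2.} A meromorphic function $G$ on ${\cal J}\setminus Z$ with $X_1G=0$ belongs to $K$.

\noindent{\sc Proof.} We first show that, for $I$ outside a countable union of proper analytic subsets of $U$, the field $X_1$ is tangent to no proper complex subtorus of the Jacobian. Let $\Lambda\subset H_1(\Gamma,{\mathbb Z})$ be a sublattice of rank $2g-2k$, $k\ge1$. Its periods span a complex subspace of $V_{g-1}^*$ of dimension at least $g-k$. The condition that these periods together with $X_1$ span a subspace of dimension at most $g-k$ is analytic in $I$. It suffices to show that it cannot hold on the whole of $U$.

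Suppose that it does. Let $Y$ be the space of those $p$ for which $\omega_p$ has zero periods over $\Lambda$. It has dimension $k$ and depends holomorphically on $I$. By~(\ref{flows}), $p(0)=0$ for all $p\in Y$. Let $H\subset H^1(\Gamma,{\mathbb C})$ be the space of classes vanishing on $\Lambda$. It has dimension $2k$, so its image in $H^1/H^{1,0}$ has dimension $k$. If $p$ is a local holomorphic section of $Y$, differentiation of its periods shows that the class of $\omega_{\partial_vp}-\eta_{vp}$ lies in $H$ for every $v\in V_n$. Thus the map $u\mapsto[\eta_u]\in H^1/H^{1,0}$ has rank at most $k$ on the span $V_nY$ of the products $vp$. By Lemma~1 its kernel consists of multiples of $e$. Therefore the image of $V_nY$ in ${\mathbb C}[z]/(e)$ has dimension at most $k$.

This image contains the image of $Y$, which has dimension $k$ because $\deg e=g$. So the two images coincide, and the image of $Y$ is stable under multiplication by $z$. It is then a nonzero ideal, generated by a divisor of $e$ of degree less than $g$. This divisor belongs to $Y$ and does not vanish at $z=0$, a contradiction.

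Now take a Jacobian in which $X_1$ is tangent to no proper subtorus and to which $G$ can be restricted. Every orbit of $X_1$ in it is Zariski dense, so no orbit lies in $Z$. The identity $G(x+tX_1)=G(x)$ holds for small $t$, hence on the whole connected set of the $(x,t)$ with $x,\,x+tX_1\notin Z$. It extends $G$ meromorphically to the whole Jacobian. The extension is a rational function constant on Zariski dense orbits, so it is constant. Thus $X_1G,\dots,X_gG$ vanish on a dense set of fibres, hence identically, and $G\in K$. $\Box$

\medskip
\noindent{\sc Lemma 3.} Let $u\in V_{T-2}\otimes K$ and $m\ge1$. Let $G$ be meromorphic on the preimage of ${\cal J}\setminus Z$ in the universal covering of $\cal J$. If $G$ satisfies~(\ref{per}) for all $\delta$ and~(\ref{inv}) for $k=1,\dots,m$, then $z^me$ divides $u$.

\noindent{\sc Proof.} The derivatives of $G$ in the angles are periodic and are killed by $X_1$. By Lemma~2 they lie in $K$. Hence $G-\theta_q\in K$ for some $q\in V_{g-1}\otimes K$. Fix a generic $I$. By~(\ref{per}), $\eta_u$ and $\omega_q$ have the same periods, so $u=eR$ and $\omega_q-\eta_u=d(zR/y)$. By~(\ref{flows}) and~(\ref{inv}), $\langle\omega_q-\eta_u\rangle_k=0$ for $k\le m$. Therefore $zR/y=O(z^{m+1})$ at $P_-$, that is, $z^m$ divides $R$. $\Box$

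\medskip
\noindent{\sc Proof of the theorem.} a) A bivector~(\ref{main}) satisfies~(\ref{inv}) for every $k$, since $u=0$ and $G\in K$. Conversely, let $X_1,\dots,X_{d+1}$ preserve $\Pi$. We apply Lemma~3 twice with $m=d+1$. Note that
$$
\deg(z^{d+1}e)=n+2 .
$$

Let $f$ be one of the $I_i$ and put $v=\{I,f\}$. Then $X_1v=0$, so $v\in V_n\otimes K$ by Lemma~2, and $\{f,h\}=-\partial_vh$ for $h\in K$. By~(\ref{der}), the invariance of $\Pi$ implies that $G=\{f,\theta_p\}$ satisfies~(\ref{per}) and~(\ref{inv}) with $u=vp$. For $p=1$ Lemma~3 says that $z^{d+1}e$ divides $v$, so $v=0$. Hence the $I_i$ commute. Moreover, every $\{f,\theta_p\}$ is now periodic and killed by $X_1$, so it lies in $K$. This proves~(\ref{psi}).

Next, Lemma~3 applied to $G=\{\theta_1,\theta_q\}$ gives
$$
\Psi(q)\equiv rq\pmod{z^{d+1}e},\qquad r=\Psi(1).
$$
So $\Psi(z^{j+1})-z\Psi(z^j)$ is divisible by $z^{d+1}e$ for $0\le j\le g-2$. Its degree is at most $n+1$, hence it is zero. Thus $\Psi(q)=rq$, and $rz^{g-1}\in V_n\otimes K$ gives $\deg r\le d$. Now $u=0$ in~(\ref{per}) and~(\ref{inv}), so $\{\theta_p,\theta_q\}\in K$ by Lemma~2. Since $X_1,\dots,X_g$ form a basis of the constant fields, we obtain~(\ref{main}).

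b) The Jacobi identity is trivial for triples of coordinates containing at least two of the $I_i$. For $\theta_p,\theta_q,\theta_s$ it is~(\ref{jac2}). For $\theta_p,\theta_q,I$ it reads
$$
[D_p,D_q]I=qD_pr-pD_qr=0,
$$
which is equivalent to~(\ref{jac1}). Taking $p=z^{g-1}$ in~(\ref{jac1}) we see that $z^{g-1}D_1r$ has degree at most $d$. If $g-1>d$, that is, if $T=7$ or $T\ge9$, this forces $D_1r=0$. Then~(\ref{jac1}) says that $D_pr=0$ for all $p$, as claimed.

c) Let $X_1,\dots,X_{d+1}$ be hamiltonian. Then they preserve $\Pi$, so $\Pi$ has the form~(\ref{main}). A hamiltonian of $X_1$ lies in $K$ by Lemma~2. For $r=0$ all elements of $K$ are annihilators, so $r\ne0$.

Conversely, let~(\ref{main}) be a Poisson bracket with $r\ne0$. Work near a point of $U$ at which $r$ and $\beta$ are holomorphic and $r$ is not the zero polynomial. The fields $D_p$ commute by b) and span a distribution of rank $g$. So there are coordinates $(A,s)\in{\mathbb C}^d\times V_{g-1}$ in which $D_p$ is the derivative in $s$ in the direction $p$. The expression $D_q(p/y)=-rpqI/y^3$ is symmetric in $p$ and $q$. Hence there is a function $Q=\sum h_k(I)z^{k-1}$, holomorphic near $P_-$, with
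\begin{equation}
D_pQ=p/y\qquad\mbox{for all }p.
\label{Q}
\end{equation}
Then $\{\theta_p,h_k\}=\langle\omega_p\rangle_k$ and $\{I,h_k\}=0$. By~(\ref{flows}), $X_k=\{\cdot\,,h_k\}$, so $\Pi$ is compatible.

Condition~(\ref{jac2}) says that $\beta$ is a closed 2-form in $s$. By the Poincar\'e lemma, $\beta(p,q)=D_p\chi_q-D_q\chi_p$ with $\chi_p(I)$ linear in $p$. The functions $\theta_p-\chi_p$ commute, so the corresponding shift takes $\Pi$ to $\Pi_r$.

By~(\ref{zz}), the $z_j$ commute if and only if $\beta=0$. So this condition is necessary for $\Pi$ to be algebro-geometric. Suppose that it holds, and let $Q$ be any solution of~(\ref{Q}). The relation $\{\theta_p,I\}=rp$ is equivalent to $\{z_j,I\}=-y_jrL_j$. Hence
$$
\{z_j,Q(\gamma_i)\}=-y_jL_j(z_i)/y_i=-\delta_{ij}.
$$
As $Q(\gamma_i)$ depends only on $I$ and $z_i$, it follows that $\{Q(\gamma_i),Q(\gamma_j)\}=0$. So $\Pi_r$ is algebro-geometric. If $D_pr=0$ for all $p$, then $\ln\rho/r$ and $J/r$ satisfy~(\ref{Q}) by~(\ref{der}). This proves the last statement of c).

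d) The canonical 1-form is closed on each fibre $I=\mathrm{const}$. So the fibres are Lagrangian in the symplectic leaves, and the $I_i$ commute. The vectors $v_j=\{z_j,I\}\in V_n$ are tangent to $A=\mathrm{const}$ and satisfy $\partial_{v_j}Q(\gamma_i)=-\delta_{ij}$. Put
$$
\Psi(p)=\{\theta_p,I\}=-\sum_jp(z_j)v_j/y_j .
$$
This vector is single-valued, although it may a priori depend on the divisor, and
\begin{equation}
\partial_{\Psi(p)}Q(\gamma_i)=p(z_i)/y_i,\qquad i=1,\dots,g.
\label{star}
\end{equation}
If (i) holds, then $X_1\Psi(p)=\{\langle\omega_p\rangle_1,I\}=0$, so $\Psi(p)$ depends only on $I$ by Lemma~2. Varying $\gamma_i$ in~(\ref{star}) we get $\partial_{\Psi(p)}Q\,dz=\omega_p$. This gives (ii), since both spaces in (ii) have dimension $g$.

If (ii) holds, then $\partial_{\Psi(p)}Q\,dz$ is a holomorphic differential, and it equals $\omega_p$ by~(\ref{star}). Subtract from $Q$ its values on a transversal to the level surfaces of $A$. By (ii), the result is holomorphic at $P_-$. Its Taylor coefficients satisfy $\{\theta_p,h_k\}=\partial_{\Psi(p)}h_k=\langle\omega_p\rangle_k$, so $X_k=\{\cdot\,,h_k\}$. This gives (iii) and the expansion; the choice of the hamiltonians is that of~\cite{VN,VP}. Clearly (iii) implies~(i). $\Box$
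\medskip

Locally the root of $r$ may vary from one symplectic leaf to another. For rational brackets and odd $T\ge7$ this freedom disappears.

\medskip
\noindent{\sc Corollary.} Let $T\ge7$ be odd. The compatible Poisson brackets which are rational in $c_1,\dots,c_T$ are exactly the brackets
$$
f\cdot\bigl(\kappa_1\{\,,\}_1+\kappa_2\{\,,\}_2\bigr)+\sum_{1\le k<l\le g}\beta_{kl}\,X_k\wedge X_l .
$$
Here $(\kappa_1,\kappa_2)\ne(0,0)$ are constants, $f\ne0$ is a rational annihilator of the bracket in parentheses, and the $\beta_{kl}$ are rational integrals of~(\ref{volterra}) satisfying~(\ref{jac2}) with $r=f\cdot(\kappa_1z+\kappa_2)$.

\noindent{\sc Proof.} Such brackets are compatible by the theorem, since $f$ and the $\beta_{kl}$ lie in $K$ by Lemma~2. Conversely, write a rational compatible bracket in the form~(\ref{main}), with $r=r_0+r_1z$. Since $\{\theta_p,J(z)\}=rp/y$, we have $\{\cdot\,,J_0\}=r_0X_1$ and $\{\cdot\,,J_1\}=r_0X_2+r_1X_1$. So $r_0,r_1$, and then the $\beta_{kl}$, are rational in $c$. Being constant on the Jacobians, they are rational in $I$. By b) it remains to show that $\zeta=-r_0/r_1$ is constant if $r_1\ne0$.

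Write $\zeta=\phi_0/\phi_1$ with coprime polynomials $\phi_0,\phi_1$ on $V_n$. By b), $r$ is constant along the trajectories of the $D_p$, so these are straight lines. Thus, if $\zeta=a$ at a generic point, then $\phi_0-a\phi_1$ vanishes on the affine hyperplane $H_a$ through this point given by $I(a)=\mathrm{const}$. If $\zeta$ is not constant, we get such hyperplanes for infinitely many $a$. Both $\phi_0$ and $\phi_1$ vanish on $H_a\cap H_{a'}$ for $a\ne a'$. For fixed $a$ these are pairwise distinct affine subspaces of codimension two, because the evaluations at three distinct points are independent on $V_n$. But the set $\phi_0=\phi_1=0$ has finitely many components, all of codimension at least two. This is a contradiction. $\Box$
\medskip

We finish with examples showing that the theorem is sharp.

First, the last statement of b) fails for each of the remaining periods $T=3,4,5,6,8$. For $T=3,4$ we have $g=1$, and~(\ref{jac1}) holds for every $r$. For $T=5,6,8$ put $\nu=2,3,2$ respectively, and write
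$$
I=\phi+s^\nu,\qquad r=\nu s^{\nu-1},\qquad \phi\in V_{d-1},\quad s\in V_{g-1}.
$$
For generic $s$ we have $\deg r=d$, so $V_n=V_{d-1}\oplus rV_{g-1}$ and $(\phi,s)$ are local coordinates on $V_n$. In these coordinates $D_p$ is the derivative in $s$ in the direction $p$. Hence $D_pr=\nu(\nu-1)s^{\nu-2}p$. So $\Pi_r$ is a compatible Poisson bracket, and the coefficients of $r$ are not all annihilators.

Second, for $T\ge5$ the number $d+1$ in a) and c) cannot be lowered. Let $T$ be odd. The Euler field $E=\sum c_i\,\partial/\partial c_i$ preserves $\Pi_z$, and $[E,X_k]=kX_k$. Hence $\Pi=\Pi_z+X_1\wedge E$ is a Poisson bracket. Explicitly,
$$
\{c_i,c_j\}=\{c_i,c_j\}_1+c_ic_j(c_{i+1}-c_{i-1}-c_{j+1}+c_{j-1}).
$$
The lattice~(\ref{volterra}) has the hamiltonian $\ln(1+J_1)$ with respect to it. However, the Lie derivative of $\Pi$ along $X_2$ is $-2X_1\wedge X_2\ne0$. In particular, the equivalence of (i) and (iii) in d) does not extend to arbitrary brackets.

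Let $T$ be even, and put $x=1/z$. The curve is $\rho+\rho^{-1}=\Delta(x)$ with $\Delta(x)=x^nI(1/x)$. The bracket $\Pi_{z^2}$ has the annihilators $I_0,I_1$ and the canonical form $\sum\ln\rho_j\,dx_j$, as for the Toda lattice in~\cite{FM}. So it is preserved by the generator $E'$ of the translations
$$
\Delta(x)\mapsto\Delta(x-t),\qquad (x_j,\rho_j)\mapsto(x_j+t,\rho_j).
$$
Since $\langle\omega\rangle_k=\mathop{\rm res}_{P_-}x^k\omega$, we have $[E',X_k]=kX_{k-1}$, where $X_0=0$. Hence $\Pi=\Pi_{z^2}+X_1\wedge E'$ is a Poisson bracket. The expansion of $\ln\rho$ gives $E'J_1=n$, $E'J_2=J_1$, $E'J_3=2J_2$, and $\{\cdot\,,J_k\}=X_{k-1}+(E'J_k)X_1$. It follows that $X_1$ and $X_2$ have the hamiltonians
$$
h_1=\frac{J_1}n,\qquad h_2=J_3-\frac{2J_1J_2}n+\frac{3J_1^2+2J_1^3}{3n^2}.
$$
The Lie derivative of $\Pi$ along $X_3$ is $-3X_1\wedge X_2\ne0$, so the third flow is not hamiltonian.

\end{document}
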